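\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\bm{\mathfrak b_-}
\def\Sy{\mathfrak S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Poisson brackets compatible with the Sklyanin bracket in any rank: a maximal family and its quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
For every complex reductive group we construct an infinite-dimensional space of compatible polynomial Poisson brackets that contains the Sklyanin bracket. On $N\times N$ polynomial matrices we prove that this space, extended by the Casimirs, is maximal, and we quantize the brackets by difference operators. The last two results hold on the Coulomb branch of every connected quiver.}

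\section{Introduction}

Since the work of Magri \cite{mag}, a standard way to explain the integrability of a Hamiltonian system has been to find a second Poisson bracket compatible with the first. For lattice models the first one is usually the Sklyanin bracket
\begin{equation}\label{skl}
\{T_1(\lambda),T_2(\mu)\}=\Bigl[\frac{\Omega}{\lambda-\mu},\,T_1(\lambda)T_2(\mu)\Bigr].
\end{equation}
Here $T_1=T\otimes1$, $T_2=1\otimes T$, and $\Omega$ is the Casimir tensor of a reductive Lie algebra $\g$. For $\mathfrak{gl}_N$ it is the permutation matrix.

For $2\times2$ polynomial matrices of degree $n$, Tsiganov \cite{ts06} found brackets $\{.,.\}_k$, $k=0,\dots,n$, compatible with (\ref{skl}). They have $\det T$ as a Casimir, and in the variables $T_{11}(w_a)=0$, $p_a=\ln T_{12}(w_a)$ they read
\begin{equation}\label{tsig}
\{p_a,w_b\}_k=w_a^k\,\delta_{ab},\qquad \{w_a,w_b\}_k=\{p_a,p_b\}_k=0,
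\end{equation}
with the sign fixed by the case $k=0$. He also stated, without a construction, that they can be quantized. Related rank one hierarchies occur on scalar rational functions \cite{fg,gv} and for the reflection equation algebra \cite{ts07}.

In higher rank, Harnad and Hurtubise \cite{hh} placed (\ref{skl}) in a finite-dimensional family together with linear $r$-matrix brackets, which have other Casimirs. The trigonometric analogue of (\ref{skl}), which corresponds to $k=1$, is studied on zastava spaces in \cite{fkrd}. The recent papers \cite{ps,st} treat linear and quadratic brackets on $\mathfrak{gl}_N$. We know of no higher rank version of the whole hierarchy (\ref{tsig}), and of no maximality theorem or explicit quantization for it.

The main result of this paper is such a version. Take a polynomial $f$ and a polynomial $s(\lambda,\mu)$ with values in $\h\otimes\h$, where $\h$ is a Cartan subalgebra and $s_{21}(\mu,\lambda)=-s_{12}(\lambda,\mu)$. Put
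\begin{equation}\label{rmat}
r(\lambda,\mu)=\rho(\lambda,\mu)\,\Omega+s(\lambda,\mu),\qquad
\rho(\lambda,\mu)=\frac{f(\lambda)+f(\mu)}{2(\lambda-\mu)}.
\end{equation}
In general $r$ does not satisfy the Yang--Baxter equation. Nevertheless the following holds.
\begin{itemize}
\item For every reductive $\g$, an explicit projection of $[r,T_1T_2]$ is a polynomial Poisson bracket. It is linear in $(f,s)$, and the open lattice integrals form Lenard chains (Section 2).
\item These brackets restrict to $N\times N$ polynomial matrices. For $N=2$, $f=\lambda^k$, $s=0$ they are the brackets (\ref{tsig}) (Section 3).
\item On these matrices, and on the Coulomb branch of any quiver, each bracket has a flat quantization by explicit difference operators (Section 4).
\item If Casimirs are allowed as coefficients, the family cannot be enlarged, apart from the case of one degree of freedom (Section 5).
\end{itemize}

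We borrow several ideas. The reduction is of Marsden--Ratiu type \cite{mr}. Replacing $d\lambda$ by another differential, here $d\lambda/f$, and shifts by the flow of the dual vector field, goes back to Drinfeld and to Enriquez and Rubtsov \cite{er,en}, who worked with current algebras. For $f=1$ the separated variables and difference operators are those of \cite{gklo,bfn2}, and for $f=\lambda$ the operators are close to those of \cite{ft}. Sections 4 and 5 use known facts about Coulomb branches, which are stated there. Sections 2 and 3 do not depend on them.

\section{The compatible brackets}

Let $G$ be a connected reductive complex matrix group with Lie algebra $\g=\n_-\oplus\h\oplus\n_+$, and put $\bm=\n_-\oplus\h$. Let $(.,.)$ be the nondegenerate invariant form dual to $\Omega$. All series are Laurent series in $\lambda^{-1}$. We write $X_+$ for the polynomial part of $X$ and $\Res X$ for the coefficient of $\lambda^{-1}$.

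Fix a cocharacter $\kappa$ of the maximal torus. As in \cite{bfn2,kpw}, the phase space $\cW$ consists of the loops $T=LDU$ with
\[
\ln L\in\lambda^{-1}\n_-[[\lambda^{-1}]],\qquad
\ln(\lambda^{-\kappa}D)\in\lambda^{-1}\h[[\lambda^{-1}]],\qquad
\ln U\in\lambda^{-1}\n_+[[\lambda^{-1}]].
\]
The coefficients of these logarithms are coordinates on $\cW$. For $\kappa=0$ this is the group of loops $T=1+O(\lambda^{-1})$.

A tangent vector to the loop group at $T\in\cW$ is uniquely of the form
\begin{equation}\label{frame}
V=L\,(ZD+DZ')\,U,\qquad Z\in\bm((\lambda^{-1})),\quad Z'\in\n_+((\lambda^{-1})).
\end{equation}
It is tangent to $\cW$ exactly when $Z$ and $Z'$ are $O(\lambda^{-1})$. We call
\[
XT+TY,\qquad X\in\bm[\lambda],\quad Y\in\n_+[\lambda],
\]
a \emph{gauge vector}. For such a vector $Z=L^{-1}XL$ and $Z'=UYU^{-1}$. Hence the gauge vectors are a complement to the tangent space of $\cW$, and the projection along them is
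\begin{equation}\label{proj}
\pi V=V-(LZL^{-1})_+\,T-T\,(U^{-1}Z'U)_+ .
\end{equation}
Its coefficients are polynomial in the coordinates.

The expression $\cP=[r(\lambda,\mu),T_1(\lambda)T_2(\mu)]$ has no pole at $\lambda=\mu$, so it is a bivector on the loop group. We define
\begin{equation}\label{main}
\{T_1(\lambda),T_2(\mu)\}_{f,s}=(\pi\otimes\pi)\,\bigl[r(\lambda,\mu),\,T_1(\lambda)T_2(\mu)\bigr].
\end{equation}

\begin{prop}\label{p1}
\begin{enumerate}
\item[(a)] For all $f$ and $s$, formula (\ref{main}) defines a polynomial Poisson bracket on $\cW$. Any two of these brackets are compatible.
\item[(b)] If $\kappa$ is dominant, in particular if it is central, then $\{.,.\}_{1,0}$ is the Sklyanin bracket (\ref{skl}).
\item[(c)] The coefficients of $\det T(\lambda)$ are Casimirs. For any representation $\varpi$ and scalar polynomial $d$, the locus where $d(\lambda)\varpi(T(\lambda))$ is polynomial is a Poisson subvariety.
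\end{enumerate}
\end{prop}
\textbf{Proof:} (a) For $X\in\g[\lambda]$ consider
\[
\delta X=[r(\lambda,\mu),X_1(\lambda)+X_2(\mu)],\qquad
\Phi=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}],
\]
where $r_{ij}$ is evaluated at $(\lambda_i,\lambda_j)$. Both tensors are polynomial in the spectral parameters. Indeed, their possible poles are simple and lie on the diagonals, and the residues vanish by the invariance of $\Omega$. For example, the residue of $\Phi$ at $\lambda_1=\lambda_2$ is $f(\lambda_1)[\Omega_{12},r_{13}+r_{23}]=0$.

By the Leibniz rule, the Lie derivatives of $\cP$ along $XT$ and $TY$ are
\begin{equation}\label{lie}
\delta X\cdot T_1T_2\qquad\text{and}\qquad T_1T_2\cdot\delta Y.
\end{equation}
Also $\{\{T_1,T_2\},T_3\}=[r_{12},[r_{13}+r_{23},T_1T_2T_3]]$ for the bracket of $\cP$. Summing cyclically, we find that its Jacobiator is the trivector
\begin{equation}\label{jac}
\Phi\cdot T_1T_2T_3-T_1T_2T_3\cdot\Phi .
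\end{equation}

Expand these polynomial tensors in monomials whose factors are weight vectors. Since $r$ has weight zero, $\delta$ preserves weights. So for $X\in\bm[\lambda]$ each monomial of $\delta X$ has a factor in $\bm[\lambda]$, and for $Y\in\n_+[\lambda]$ each monomial of $\delta Y$ has a factor in $\n_+[\lambda]$. The tensor $\Phi$ has weight zero, and it has no component in $\h^{\otimes3}$ because $\h$ is abelian. So each of its monomials has one factor in $\n_-[\lambda]$ and another in $\n_+[\lambda]$. We conclude that \emph{every term of (\ref{lie}) and (\ref{jac}) contains a gauge vector as a factor}.

Now pass to the formal neighbourhood of $\cW$, that is, to loops congruent to a point of $\cW$ modulo a nilpotent ideal of coefficients. By (\ref{proj}) and induction on the order of nilpotency, such a loop is uniquely $e^XTe^Y$, where $T\in\cW$ and the coefficients of $X\in\bm[\lambda]$, $Y\in\n_+[\lambda]$ lie in the ideal. So every polynomial $F$ on $\cW$ has a unique gauge invariant extension $\hat F$, and $d\hat F=dF\circ\pi$ on $\cW$. Since $r$ has finite degree, the brackets below involve only finite sums.

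The differentials of invariant functions annihilate gauge vectors. By (\ref{lie}), $\cP(d\hat F,d\hat F')$ is therefore invariant, so it is the extension of $\{F,F'\}_{f,s}$. By (\ref{jac}), the Jacobi identity holds for invariant functions. Thus (\ref{main}) is a Poisson bracket. It is linear in $(f,s)$, which gives compatibility.

(b) We show that $\cP$ is already tangent to $\cW$ (compare \cite{kpw}). Under $V\mapsto L^{-1}VU^{-1}D^{-1}$ the tangent space becomes
\[
\mathfrak m=\lambda^{-1}\bm[[\lambda^{-1}]]\oplus\Ad_D\bigl(\lambda^{-1}\n_+[[\lambda^{-1}]]\bigr),
\]
and $\cP$ becomes
\[
(\Ad_L^{-1}r-r)+(r-\Ad_Dr)+\Ad_D(r-\Ad_Ur),\qquad r=\Omega/(\lambda-\mu).
\]
For dominant $\kappa$, the space $\mathfrak m$ contains $\g_1=\lambda^{-1}\g[[\lambda^{-1}]]$ and $\Ad_D\g_1$. The first and third terms lie in the tensor squares of these two subspaces. For a positive root $\alpha$, the coefficient of $e_\alpha\otimes e_{-\alpha}$ in the second term is
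\[
\frac{D^\alpha(\mu)-D^\alpha(\lambda)}{(\lambda-\mu)D^\alpha(\mu)}
=O\bigl(\lambda^{\langle\alpha,\kappa\rangle-1}\mu^{-1}\bigr),
\]
as required. Negative roots follow by skew-symmetry.

(c) Define the gradients of $F$ by $d\hat F(xT)=\Res(x,\nabla)$ and $d\hat F(Tx)=\Res(x,\nabla')$. Expanding $r$ for $|\mu|>|\lambda|$ gives
\begin{equation}\label{ham}
\begin{gathered}
\{T,F\}_{f,s}=\pi\bigl(\cR(\nabla)\,T-T\,\cR(\nabla')\bigr),\\
\cR(\nabla)=-\tfrac12\bigl(f\,\nabla_++(f\nabla)_+\bigr)+\Res_\mu\bigl(s(\lambda,\mu),\nabla(\mu)\bigr),
\end{gathered}
\end{equation}
where the last pairing is in the second factor. So every Hamiltonian vector field has the form $XT+TY$ with $X,Y\in\g[\lambda]$. Such a field preserves the ideal generated by the coefficients of negative powers in $d(\lambda)\varpi(T)$. The derivative of $\ln\det T$ along it is the polynomial $\tr(X+Y)$. This derivative is also $O(\lambda^{-1})$, since the field is tangent to $\cW$, so it vanishes. \hfill$\square$

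\medskip
The generalized affine Grassmannian slices are intersections of loci of the kind described in (c), see \cite{bfn2,mw}. So they all inherit the family (\ref{main}).

\subsection{Open lattices}

The integrals of an open lattice are the coefficients of the diagonal factor:
\[
H_\xi=\Res\bigl(\xi(\lambda),\,\ln(\lambda^{-\kappa}D(\lambda))\bigr),\qquad \xi\in\h[\lambda].
\]

\begin{prop}\label{p2}
The functions $H_\xi$ are in involution for all the brackets (\ref{main}), and
\begin{equation}\label{len}
\{T,H_\xi\}_{f,s}=\pi(T\,f\xi)=\{T,H_{f\xi}\}_{1,0}.
\end{equation}
In particular, $H_\xi,H_{\lambda\xi},H_{\lambda^2\xi},\dots$ is a Lenard chain.
\end{prop}
\textbf{Proof:} In the notation (\ref{frame}) we have $d\hat H_\xi(V)=\Res(\xi,Z)$. Indeed, this holds for vectors tangent to $\cW$, and both sides vanish on gauge vectors. Hence $\nabla=L\xi L^{-1}$ and $\nabla'=U^{-1}\xi U$. The $\h$-component of each is the polynomial $\xi$, so
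\[
\cR(\nabla)\in-f\xi+\n_-[\lambda],\qquad \cR(\nabla')\in-f\xi+\n_+[\lambda].
\]
Discarding gauge vectors in (\ref{ham}) gives (\ref{len}). Finally,
$\{H_{\xi'},H_\xi\}_{f,s}=\Res(U^{-1}\xi'U,f\xi)=\Res(\xi',f\xi)=0$. \hfill$\square$

\subsection{Generic model}

The next statement extends Proposition 3 of \cite{ts06}. It is what one expects from the trigonometric $r$-matrix.

\begin{prop}\label{p3}
Let $\kappa$ be central and $\deg f\le1$. Then the coefficients of all traces $\tr\varpi(T(\lambda))$ are in involution for $\{.,.\}_{f,0}$.
\end{prop}
\textbf{Proof:} We may take $\kappa=0$. The traces commute with respect to $\cP$, which settles the case $f=1$. Let $f=\lambda$, and write $\Omega=\sum x^p\otimes x_p$ and $\gamma=1-\pi$. Now $\cP=O(1)$ in each variable, and its coefficient of $\mu^0$ is $-\frac12\sum[x^p,T(\lambda)]\otimes x_p$. For $V=O(1)$ the vector $\gamma V$ depends only on the constant term of $V$. Therefore
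\[
(1\otimes\gamma)\cP=-\tfrac12\sum[x^p,T]\otimes\gamma(x_pT),\qquad(\gamma\otimes\gamma)\cP=0,
\]
and $(\gamma\otimes1)\cP$ is given by skew-symmetry. So each term of $(\pi\otimes\pi)\cP-\cP$ contains a factor $[x^p,T]$, which annihilates the traces. \hfill$\square$

\section{The $N\times N$ polynomial matrices}

Let $G=GL_N$ with the trace form, and let $\lambda^\kappa=\lambda^n\cdot1$. By Proposition \ref{p1}, the space
\[
\cM=\{\,T(\lambda)=\lambda^n+T^{(1)}\lambda^{n-1}+\dots+T^{(n)}\,\}
\]
of monodromy matrices of the $\mathfrak{gl}_N$ magnet carries all the brackets (\ref{main}). For $n=1$ it is $\mathfrak{gl}_N$ with the Lie--Poisson bracket, and the $H_\xi$ form the Gelfand--Tsetlin system.

Let $A_i(\lambda)$ be the leading principal minor of order $i$, with $A_0=1$. Let $B_i(\lambda)$ be the minor obtained from it by replacing column $i$ with column $i+1$. We label the $ni$ roots of $A_i$ as $w_a$, $a\in i$, and define $y_a$ by
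\[
b_i(\lambda):=U_{i,i+1}(\lambda)=\frac{B_i(\lambda)}{A_i(\lambda)}=\sum_{a\in i}\frac{y_a}{\lambda-w_a},\qquad 1\le i<N.
\]
For generic $T$ all the $w_a$ are distinct and all $y_a\ne0$. Indeed, $A_i$ has simple roots for generic diagonal $T$. Moreover $T(w)$ is an arbitrary matrix, so the variety $\{(T,w):A_i(w)=0\}$ is irreducible, and neither $B_i(w)$ nor $A_j(w)$, $j\ne i$, vanishes identically on it.

Put $\alpha_i=E_{ii}-E_{i+1,i+1}$, $c_{ij}=(\alpha_i,\alpha_j)$ and $s_{ij}=(s,\alpha_i\otimes\alpha_j)$.

\begin{prop}\label{p4}
For $a\in i$ and $b\in j$, with $i,j<N$, the bracket (\ref{main}) gives
\begin{equation}\label{sep}
\begin{gathered}
\{w_a,w_b\}=0,\qquad\{y_a,w_b\}=\delta_{ab}\,f(w_a)\,y_a,\\
\{y_a,y_b\}=-\bigl(c_{ij}\,\rho(w_a,w_b)+s_{ij}(w_a,w_b)\bigr)\,y_ay_b\qquad(a\ne b).
\end{gathered}
\end{equation}
These variables and the coefficients of $\det T$ are coordinates near a generic point of $\cM$.
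\end{prop}
\textbf{Proof:} For $\xi=\lambda^k(E_{11}+\dots+E_{jj})$ we have $H_\xi=-\sum_{b\in j}w_b^{k+1}/(k+1)$. So the $w_a$ commute by Proposition \ref{p2}.

For a polynomial $g$, let $F=\Res g\,b_i=\sum_{a\in i}g(w_a)y_a$. Then $d\hat F(V)=\Res g\,Z'_{i,i+1}$, and so
\[
\nabla=g\,LD\,E_{i+1,i}\,D^{-1}L^{-1}\in\n_-((\lambda^{-1})),\qquad
\nabla'=g\,U^{-1}E_{i+1,i}\,U.
\]
The diagonal part of $\nabla'$ is $-g\,b_i\,\alpha_i$. With the above $\xi$, formula (\ref{len}) gives
\[
\{F,H_\xi\}=\Res(\nabla',f\xi)=-\delta_{ij}\sum_{a\in i}g(w_a)f(w_a)w_a^k\,y_a .
\]
Since $g$ and $k$ are arbitrary, this proves the second relation.

In the bracket of two such functions the gradients $\nabla$ contribute nothing, because both lie in $\n_-$ and $r$ has weight zero. Put $C=U(\lambda)U(\mu)^{-1}$. The gradients $\nabla'$ show that $\{b_i(\lambda),b_j(\mu)\}$ is the part of
\begin{equation}\label{bb}
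-\rho(\lambda,\mu)\,C_{i,j+1}\,(C^{-1})_{j,i+1}-s_{ij}(\lambda,\mu)\,b_i(\lambda)b_j(\mu)
\end{equation}
that contains only negative powers of both variables. For $j\ge i$,
\[
C_{i,j+1}(C^{-1})_{j,i+1}=
\begin{cases}
-(b_i(\lambda)-b_i(\mu))^2,& j=i,\\
U_{i,i+2}(\lambda)-b_i(\lambda)b_{i+1}(\mu)+(U^{-1})_{i,i+2}(\mu),& j=i+1,\\
0,& j>i+1.
\end{cases}
\]
This vanishes at $\lambda=\mu$, so (\ref{bb}) lies in $\C(\lambda)\otimes\C(\mu)$. Removing polynomial parts does not change its double residue at $(w_a,w_b)$, $a\ne b$, and only the terms with $b_i(\lambda)b_j(\mu)$ contribute to that residue. The double residue of $\{b_i(\lambda),b_j(\mu)\}$ is $\{y_a,y_b\}$. This proves the third relation.

Finally, for $f=1$ the brackets (\ref{sep}) of the $nN(N-1)$ variables are nondegenerate. The $nN$ coefficients of $\det T$ are independent Casimirs, and $\dim\cM=nN^2$. \hfill$\square$

\medskip
Writing $c_{ab}=c_{ij}$, put $p_a=\ln y_a+\frac12\sum_{b\ne a}c_{ab}\ln(w_a-w_b)$. Then (\ref{sep}) becomes
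\[
\{p_a,w_b\}=\delta_{ab}f(w_a),\qquad\{p_a,p_b\}=-s_{ij}(w_a,w_b).
\]
So $(w_a,p_a)$ are Darboux--Nijenhuis coordinates. On a generic leaf the Poisson tensor of $\{.,.\}_{\lambda^k,0}$ is $\mathcal N^kP_0$, where $P_0$ is the Sklyanin tensor and the recursion operator $\mathcal N$ has characteristic polynomial $(A_1\cdots A_{N-1})^2$. For $N=2$ we have $p_a=\ln T_{12}(w_a)$, and we recover (\ref{tsig}).

\begin{rem}
As in \cite{ts06}, the leading coefficient of $T$ may be any constant matrix whose leading principal minors of orders $1,\dots,N-1$ are nonzero. Constant triangular factors, which preserve (\ref{skl}), reduce it to $\mathrm{diag}(1,\dots,1,\varepsilon)$. For $\varepsilon\ne0$ we rescale the last row. Take $s$ with values in $\mathfrak{sl}_N\otimes\mathfrak{sl}_N$. Then $\cP$ is tangent to the level sets of $\det T$, so in (\ref{frame}) we may use $Z_{NN}=-\sum_{i<N}Z_{ii}$. No other entry of $Z$ or $Z'$ involves $D_{NN}^{-1}$. Hence (\ref{main}) is polynomial in $\varepsilon$ and remains Poisson at $\varepsilon=0$. This is the case of the Toda and DST lattices.
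\end{rem}

\section{The quiver models and their quantization}

Consider a finite quiver, with loops and multiple arrows allowed. Some vertices are \emph{frozen}, and no arrow ends at a frozen vertex. Each vertex $i$ carries $v_i\ge1$ variables $w_a$, $a\in i$. If $i$ is not frozen, it also carries variables $u_a$. We write $a\to b$ once for each arrow from the vertex of $a$ to that of $b$, and $a\sim b$ if $a\ne b$ lie at the same vertex.

Put $R=\C[w]$, $\cK=\C(w)[u^{\pm1}]$ and $\Sy=\prod S_{v_i}$. Let $\cZ$ be the ring of $\Sy$-invariant polynomials in the frozen variables. For an integer vector $\nu$ that vanishes on the frozen indices, let $\Sy_\nu$ be its stabilizer and put
\[
e_\nu=\prod_{a\to b,\ \nu_a>\nu_b}(w_b-w_a)^{\nu_a-\nu_b}\Big/\prod_{a\sim b,\ \nu_a>\nu_b}(w_a-w_b)^{\nu_a-\nu_b}.
\]
We call $\nu$ \emph{elementary} if all its entries lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

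For a polynomial $f$, let $\phi_c(w)=\exp(c\hbar f(w)\partial_w)\,w$. Let $*_f$ be the product of difference operators on $\cK[[\hbar]]$:
\[
F(w)u^\nu*_fF'(w)u^{\nu'}=F(w)\,F'\bigl(\phi_{\nu_a}(w_a)\bigr)\,u^{\nu+\nu'},
\]
where each argument $w_a$ of $F'$ is moved by its own shift. For elementary $\nu$ and $g\in R^{\Sy_\nu}$, define
\begin{equation}\label{mon}
M^f_{\nu,g}=\sum_{\tau\in\Sy/\Sy_\nu}\tau\left(g\;
\frac{\prod_{a\to b,\ \nu_a>\nu_b}\bigl(w_b-\phi_{1/2}(w_a)\bigr)}{\prod_{a\sim b,\ \nu_a>\nu_b}(w_a-w_b)}\;u^\nu\right).
\end{equation}
In particular $M^f_{0,g}=g$. At $\hbar=0$ the operator (\ref{mon}) becomes $M_{\nu,g}=\sum\tau(g\,e_\nu u^\nu)$.

Let $\cA\subset\cK^\Sy$ be the coordinate ring of the Coulomb branch of the quiver, with the frozen variables as masses, taken up to permutation. We use the following results of Braverman, Finkelberg and Nakajima \cite[\S\S5--6]{bfn1}, \cite[Appendix A]{bfn2}. The generation statement is due to Weekes \cite{we}.
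\begin{enumerate}
\item[(A)] The $M_{\nu,g}$ generate $\cA$, and its fraction field is $\C(w,u)^\Sy$.
\item[(B)] There is a $\C[\hbar]$-subalgebra $\cA_\hbar$ of $(\cK[[\hbar]],*_1)$ that contains all the $M^1_{\nu,g}$, and for which setting $\hbar=0$ gives $\cA_\hbar/\hbar\cA_\hbar\cong\cA$.
\item[(C)] Let $\sum x_\nu(w)u^\nu\in\cA$. If the $\Sy$-orbit of $\nu$ is maximal in the dominance order among those that occur, then $x_\nu\in R\,e_\nu$.
\end{enumerate}

Let $\sigma_{ij}(\lambda,\mu)=-\sigma_{ji}(\mu,\lambda)$ be polynomials indexed by pairs of non-frozen vertices. Consider the brackets on $\cK$ for which the frozen variables are central and
\begin{equation}\label{quiv}
\{w_a,w_b\}=0,\qquad\{u_a,w_b\}=\delta_{ab}f(w_a)u_a,\qquad\{u_a,u_b\}=\sigma_{ij}(w_a,w_b)\,u_au_b .
\end{equation}

The space $\cM$ is a special case. Take the quiver $N\to N-1\to\dots\to1$ with $v_i=ni$ and with the vertex $N$ frozen. By \cite[Theorem 3.20]{bfn2}, its Coulomb branch is $\cM$; see \cite[\S2]{mw} for the coordinates. Here the $w_a$, $a\in i$, are the roots of $A_i$, and $u_a=\pm B_i(w_a)/A_{i-1}(w_a)$ with a sign that depends only on $i$. The ring $\cZ$ is generated by the coefficients of $\det T$. Substituting $u_a=\pm y_aA_i'(w_a)/A_{i-1}(w_a)$ into (\ref{sep}) gives (\ref{quiv}) with
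\[
\sigma_{i,i-1}=\frac{f(\lambda)-f(\mu)}{2(\lambda-\mu)}-s_{i,i-1},\qquad
\sigma_{ij}=-s_{ij}\quad\text{for }|i-j|\ne1 .
\]
So on $\cM$ the families (\ref{main}) and (\ref{quiv}) coincide.

We call a closed $\C[[\hbar]]$-subalgebra $\cB$ of $\cK[[\hbar]]$ a \emph{flat quantization} of $\cA$ if $\cB\cap\hbar\cK[[\hbar]]=\hbar\cB$ and $\cB$ reduces to $\cA$ at $\hbar=0$. By (B), the closure $\hat\cA$ of $\cA_\hbar$ is one.

\begin{prop}\label{p5}
Let $f$ be any polynomial.
\begin{enumerate}
\item[(a)] The closed subalgebra $\cA^f$ of $(\cK[[\hbar]],*_f)$ generated by the operators (\ref{mon}) is a flat quantization of $\cA$.
\item[(b)] For every $\sigma$, the product (\ref{twist}) below is associative, preserves $\cA^f$ and has classical limit (\ref{quiv}). The subalgebra $R^\Sy$ stays commutative and $\cZ$ stays central.
\end{enumerate}
Consequently the brackets (\ref{quiv}) are compatible Poisson brackets on $\cA$.
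\end{prop}
\textbf{Proof:} (a) We first make the statement polynomial in a parameter. Put $f_t=1+t(f-1)$. Using (A), choose a basis of $\cA$ that consists of monomials in the $M_{\nu,g}$, and order the factors of each monomial. Let $q$ send a basis monomial to the corresponding $*_{f_t}$-product of the operators $M^{f_t}_{\nu,g}$. Choose a linear complement, $\cK=\cA\oplus\mathcal C$, and let $q$ be the identity on $\mathcal C$. Then $q=1+O(\hbar)$ extends to a $\C[t][[\hbar]]$-linear automorphism of $\cK[t][[\hbar]]$.

It suffices to show that the $\mathcal C$-components of
\begin{equation}\label{test}
q^{-1}\bigl(q(x)*_{f_t}q(x')\bigr)\quad(x,x'\in\cA)\qquad\text{and}\qquad q^{-1}\bigl(M^{f_t}_{\nu,g}\bigr)
\end{equation}
vanish, for then $\cA^f=q(\cA[[\hbar]])$ at $t=1$. At each order in $\hbar$ these components are polynomials in $t$. So it is enough to prove that they vanish over $S=\C[t]/(t^m)$ for every $m$.

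Over $S$ the function $\psi(w)=\int_0^wdz/f_t(z)$ is a polynomial congruent to $w$ modulo $t$. The substitution $w_a\mapsto\psi(w_a)$, $u_a\mapsto u_a$, made for all $a$, is therefore an automorphism $\Psi$ of $(\cK\otimes S)[[\hbar]]$. It preserves $R\otimes S$ and commutes with $\Sy$. Since $f_t\psi'=1$, the flow of $f_t$ satisfies $\psi(\phi_c(w))=\psi(w)+c\hbar$. Hence $\Psi$ carries $*_1$ to $*_{f_t}$. It acts on the factors of $M^1_{\nu,g}$ by
\[
w_b-w_a-\tfrac\hbar2\ \mapsto\ \psi(w_b)-\psi(\phi_{1/2}(w_a)),\qquad
w_a-w_b\ \mapsto\ \psi(w_a)-\psi(w_b).
\]
The quotient $(\psi(z)-\psi(z'))/(z-z')$ lies in $1+tS[z,z']$, so it is a unit. It follows that
\[
\Psi(M^1_{\nu,g})=M^{f_t}_{\nu,\,\eta_\nu\Psi(g)},
\]
where $\eta_\nu$ is a unit of the ring $(R^{\Sy_\nu}\otimes S)[[\hbar]]$. The map $g\mapsto\eta_\nu\Psi(g)$ is a bijection of this ring.

Put $\cB=\Psi(\hat\cA\otimes S)$. This is a closed $*_{f_t}$-subalgebra, and it contains every $M^{f_t}_{\nu,g}$, hence also $q(\cA)$. Setting $\hbar=0$ in the last formula and using (A), we get $\Psi(\cA\otimes S)=\cA\otimes S$. So $\cB$ reduces to $\cA\otimes S$. Like $\hat\cA$, it contains $x$ whenever it contains $\hbar x$.

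Given $x\in\cB$, subtract $q(x|_{\hbar=0})$, divide by $\hbar$ and repeat. This shows that $\cB=q((\cA\otimes S)[[\hbar]])$. Therefore the $\mathcal C$-components of (\ref{test}) vanish over $S$, and (a) follows.

(b) Let $\chi=(\chi_i)$ be a collection of polynomials, one for each non-frozen vertex. Define $\chi_i^{[k]}$ for $k\in\mathbb Z$ by $\chi_i^{[0]}=0$ and $\chi_i^{[k+1]}=\chi_i^{[k]}+\chi_i\circ\phi_k$. Put
\[
\mathcal D_\chi(Fu^\nu)=\Bigl(\sum_i\sum_{a\in i}\chi_i^{[\nu_a]}(w_a)\Bigr)Fu^\nu .
\]
Since $\chi_i^{[k+l]}=\chi_i^{[k]}+\chi_i^{[l]}\circ\phi_k$, the operators $\mathcal D_\chi$ are derivations of $*_f$, and they commute with each other. On $M^f_{\nu,g}$ they act by multiplying $g$ by an element of $R^{\Sy_\nu}[[\hbar]]$, so they preserve $\cA^f$.

Write $\sigma_{ij}(\lambda,\mu)=\sum_p\chi_{p,i}(\lambda)\chi'_{p,j}(\mu)$ and set
\begin{equation}\label{twist}
x*_{f,\sigma}x'=*_f\circ\exp\Bigl(\frac\hbar2\sum_p\mathcal D_{\chi_p}\otimes\mathcal D_{\chi'_p}\Bigr)(x\otimes x').
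\end{equation}
A Moyal-type twist by commuting derivations is associative, and this one preserves $\cA^f$. The commutators of $u_a$ and $w_b$, divided by $\hbar$, reduce to (\ref{quiv}) at $\hbar=0$. The $\mathcal D_\chi$ annihilate $R$, which gives the statements about $R^\Sy$ and $\cZ$.

By flatness, (\ref{quiv}) preserves $\cA$ and satisfies the Jacobi identity. Compatibility follows from linearity in $(f,\sigma)$. \hfill$\square$

\medskip
For $N=2$ this quantizes every bracket (\ref{tsig}). The entry $T_{12}$ becomes
\[
\sum_a\prod_{b\ne a}\frac{\lambda-w_b}{w_a-w_b}\,u_a .
\]
Here $u_a$ replaces $w_a$ by $w_a+\hbar$ for $k=0$, by $e^\hbar w_a$ for $k=1$, and by $w_a\bigl(1-(k-1)\hbar w_a^{k-1}\bigr)^{-1/(k-1)}$ for $k\ge2$.

\section{Maximality}

Let $\mathcal F$ be the space of brackets (\ref{quiv}) in which $f$ and $\sigma$ have coefficients in $\cZ$. The elements of $\cZ$ are common Casimirs, so $\mathcal F$ is again a linear space of Poisson brackets on $\cA$. We write $[\![.,.]\!]$ for the Schouten bracket.

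\begin{prop}\label{p6}
Suppose that the non-frozen part of the quiver is connected and carries at least two variables $u_a$. Let $Q$ be a skew biderivation of $\cA$ with $[\![Q,P]\!]=0$ for all $P\in\mathcal F$. Then $Q\in\mathcal F$.

In particular, if $nN(N-1)/2\ge2$, the brackets (\ref{main}) with coefficients polynomial in those of $\det T$ form a maximal linear space of polynomial Poisson brackets on $\cM$.
\end{prop}
\textbf{Proof:} By (A), $Q$ extends to an $\Sy$-invariant rational bivector in the variables $w,u$. For non-frozen $a$ put $\partial_a=\partial/\partial w_a$ and $\theta_a=u_a\,\partial/\partial u_a$, and let $P_f=\sum f(w_a)\,\theta_a\wedge\partial_a$.

We first use compatibility. For $z\in\cZ$ we have $[\![Q,zP_1]\!]=z[\![Q,P_1]\!]\pm Q(dz)\wedge P_1$. Since $P_1$ has rank at least four, $Q(dz)=0$. So the frozen variables are Casimirs of $Q$, and we treat them as parameters.

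At a generic point the numbers $f(w_a)$ and $f'(w_a)$ can be chosen independently. Hence $[\![Q,P_f]\!]=0$ for all $f$ means that, for each $c$,
\[
Q(dw_c)\wedge\theta_c\wedge\partial_c=0,\qquad[\![Q,\theta_c\wedge\partial_c]\!]=0 .
\]
The first equation and skew-symmetry show that $Q(dw_c)$ is proportional to $\theta_c$. Thus
\[
Q=\sum_aF_a\,\theta_a\wedge\partial_a+\sum_{a<b}\Gamma_{ab}\,\theta_a\wedge\theta_b,\qquad\Gamma_{ba}=-\Gamma_{ab}.
\]
The second equation reads $\theta_c(Q)\wedge\partial_c=\partial_c(Q)\wedge\theta_c$, where the derivatives act on the coefficients. Comparing components, we see that $F_a$ depends only on $w_a,u_a$, and $\Gamma_{ab}$ only on $w_a,w_b$.

Next take $P\in\mathcal F$ with $f=0$ and $\sigma_{ij}=\lambda-\mu$. For $b\ne a$, the coefficient of $\theta_a\wedge\theta_b\wedge\partial_a$ in $[\![Q,P]\!]$ is $\pm(w_a-w_b)\,\theta_aF_a$. So $F_a$ depends only on $w_a$.

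We now use the fact that $Q$ preserves $\cA$. Let $\epsilon_a$ be the unit vectors, and put
\[
Y_a^\pm=e_{\pm\epsilon_a}u_a^{\pm1},\qquad M_i^\pm=\sum_{a\in i}Y_a^\pm\in\cA .
\]
Then $Q\bigl(M_i^+,\sum_{b\in i}w_b\bigr)=\sum_{a\in i}F_aY_a^+$. By (C) we get $F_a\in R$, and by symmetry $F_a=f_i(w_a)$ with $f_i\in\cZ[\lambda]$.

Let $a\in i$ and $b\in j$ with $a\ne b$. Let $k_{ij}$ be the number of arrows from $i$ to $j$, minus $\delta_{ij}$. The factor $w_a-w_b$ has exponent $k_{ij}$ in both $e_{\epsilon_a}$ and $e_{-\epsilon_b}$, and $e_{\epsilon_a}e_{-\epsilon_b}=e_{\epsilon_a-\epsilon_b}$. So the coefficient of $u_au_b^{-1}$ in $Q(M_i^+,M_j^-)$ is $e_{\epsilon_a-\epsilon_b}$ times
\begin{equation}\label{reg}
Q(\ln Y_a^+,\ln Y_b^-)=k_{ij}\,\frac{f_i(w_a)-f_j(w_b)}{w_a-w_b}-\Gamma_{ab}.
\end{equation}
The only other weights that occur are permutations of $\epsilon_a-\epsilon_b$ and, if $i=j$, the lower weight $0$. By (C), the expression (\ref{reg}) lies in $R$.

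Adding the same expression with $a$ and $b$ exchanged gives
\[
(k_{ij}+k_{ji})\,\frac{f_i(w_a)-f_j(w_b)}{w_a-w_b}\in R .
\]
Hence $f_i=f_j$ whenever $i\ne j$ are joined by an arrow. By connectedness all the $f_i$ are equal. Now (\ref{reg}) gives $\Gamma_{ab}\in R$, and by symmetry $\Gamma_{ab}=\sigma_{ij}(w_a,w_b)$ for a skew family $\sigma_{ij}\in\cZ[\lambda,\mu]$. So $Q\in\mathcal F$. \hfill$\square$

\section{Conclusion}

The $2\times2$ hierarchy of \cite{ts06} is a special case of the single formula (\ref{main}), which is valid for every reductive group. On $N\times N$ polynomial matrices and on quiver Coulomb branches, the resulting family is maximal in the sense of Proposition \ref{p6} and is quantized by the operators (\ref{mon}). The maximality and the quantization appear to be new already for $N=2$.

Three limitations should be noted. The integrals of the periodic chain are shown to be in involution only for $\deg f\le1$, while the open lattice integrals commute for the whole family. Maximality and quantization are not proved for non-simply-laced groups. Finally, a maximal family need not be unique, and we do not classify all brackets compatible with (\ref{skl}).

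\begin{thebibliography}{99}
\bibitem{bfn1} A. Braverman, M. Finkelberg, H. Nakajima, {\em Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys., v.22, p.1071--1147, 2018.

\bibitem{bfn2} A. Braverman, M. Finkelberg, H. Nakajima, {\em Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys., v.23, p.75--166, 2019.

\bibitem{en} B. Enriquez, {\em Quasi-Hopf algebras associated with semisimple Lie algebras and complex curves}, arXiv:math/0002032.

\bibitem{er} B. Enriquez, V. Rubtsov, {\em Quantum groups in higher genus and Drinfeld's new realizations method ($\mathfrak{sl}_2$ case)}, arXiv:q-alg/9601022.

\bibitem{fg} L. Faybusovich, M. Gekhtman, {\em Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices}, arXiv:nlin/0006045.

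\bibitem{fkrd} M. Finkelberg, A. Kuznetsov, L. Rybnikov, G. Dobrovolska, {\em Towards a cluster structure on trigonometric zastava}, arXiv:1504.05605.

\bibitem{ft} M. Finkelberg, A. Tsymbaliuk, {\em Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, arXiv:1708.01795.

\bibitem{gv} M.I. Gekhtman, K.L. Vaninsky, {\em The family of analytic Poisson brackets for the Camassa--Holm hierarchy}, arXiv:0708.3681.

\bibitem{gklo} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, {\em On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys., v.260, p.511--525, 2005.

\bibitem{hh} J. Harnad, J.C. Hurtubise, {\em Multi-Hamiltonian structures for $r$-matrix systems}, arXiv:math-ph/0211076.

\bibitem{kpw} J. Kamnitzer, K. Pham, A. Weekes, {\em Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians}, arXiv:2009.11791.

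\bibitem{mag} F. Magri, {\em A simple model of the integrable Hamiltonian equation}, J. Math. Phys., v.19, p.1156--1162, 1978.

\bibitem{mr} J.E. Marsden, T. Ratiu, {\em Reduction of Poisson manifolds}, Lett. Math. Phys., v.11, p.161--169, 1986.

\bibitem{mw} D. Muthiah, A. Weekes, {\em Fundamental monopole operators and embeddings of Kac--Moody affine Grassmannian slices}, arXiv:2211.04788.

\bibitem{ps} A. Panasyuk, T. Skrypnyk, {\em On compatible linear and quadratic Poisson brackets on $gl(N)$}, arXiv:2509.24054.

\bibitem{st} V.V. Sokolov, D.V. Talalaev, {\em On a family of Poisson brackets on $\mathfrak{gl}_n$ compatible with the Sklyanin bracket}, arXiv:2502.16925.

\bibitem{ts06} A.V. Tsiganov, {\em A family of the Poisson brackets compatible with the Sklyanin bracket}, arXiv:nlin/0612025.

\bibitem{ts07} A.V. Tsiganov, {\em The Poisson bracket compatible with the classical reflection equation algebra}, arXiv:0709.0242.

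\bibitem{we} A. Weekes, {\em Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.
\end{thebibliography}
\end{document}
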